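# Limit laws for shortest paths in uniform random recursive dags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the distance from node $n$ to the root in a uniform random recursive $k$-dag, $k\ge2$, and let $H_n=\max_{i\le n}S_i$. Devroye and Janson proved that both are $(\sigma+o(1))\log n$ in probability. We find their joint asymptotic law in total variation, and show that both have bounded variance. The distances follow a travelling wave with a random shift, and this shift determines $H_n$ almost surely, up to an error $o(1)$ before rounding. The gap between the largest and the typical distance is $\log_k\log n+O(1)$. It contains a term periodic in $\log_k\log n$, which we prove is not constant.

**Keywords and phrases.** Random recursive dag. Shortest paths. Profile. Branching random walk. Travelling wave. Power of choice.

**Mathematics Subject Classifications:** 60C05, 60J80, 05C80.

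## 1. Introduction.

Fix $k\ge2$. In the uniform random recursive $k$-dag, node $0$ is the root, and every node $n\ge1$ draws $k$ parents independently and uniformly from $\{0,\dots,n-1\}$. We study
$$S_0=0,\qquad S_n=1+\min\{S_i: i\text{ is a parent of }n\},\qquad H_n=\max_{i\le n}S_i .$$
Let $\sigma\in(0,1)$ solve $(ke/\sigma)^\sigma=e$. The main theorem of Devroye and Janson (2011) says that
$$\frac{S_n}{\log n}\to\sigma\quad\text{and}\quad\frac{H_n}{\log n}\to\sigma\quad\text{in probability.}$$
To our knowledge, neither the second order terms nor tightness have been established since.

The same numbers $S_n$ are the depths in the tree where each new node joins the shallowest of $k$ random candidates. D'Souza, Krapivsky and Moore (2007) studied that tree by a nonrigorous mean-field argument. They predicted a travelling wave, its doubly exponential tail, and the two $\log\log n$ coefficients found below. We prove these predictions and determine the terms of constant order. These contain a random shift and an oscillation, neither of which appears in the prediction.

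Put $\theta=1-\sigma$ and
$$m_d=\frac d\sigma-\frac3{2\theta}\log d,\qquad a_n=\sigma\log n+\frac{3\sigma}{2\theta}\log(\sigma\log n).$$
Give the edges of the infinite $k$-ary tree independent standard exponential lengths. Let $V_u$ be the distance from $u$ to the root of this tree, and let $M_d=\max_{|u|=d}V_u$. As recalled in Section 2, $M_d-\mathbb EM_d$ converges in law to a random variable $X$ with a continuous, strictly increasing distribution function. We take $X$, a standard exponential $E$, and the dag to be independent, and set
$$\Phi(t)=\mathbb P\{X+E\le t\}.$$

**The profile.** The distances follow $\Phi$ after a shift that can be read off the dag. Let $\gamma$ be Euler's constant.

**Theorem 1.** *The limit*
$$W=\lim_{d\to\infty}\Big(\sum_{i:\,1\le S_i\le d}\frac1i-\gamma-m_d\Big)$$
*exists and is finite almost surely, and its law has no atoms. With $Y_n=a_n-\sigma W$, almost surely*
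$$\sup_{d\ge0}\left|\frac{\#\{0\le i<n:S_i>d\}}n-\Phi\Big(\frac{Y_n-d}\sigma\Big)\right|\to0 .$$

**The parameters $S_n$ and $H_n$.** For $n\ge2$, define $b_n$ by $\Phi(-b_n/\sigma)=1/n$. The following is our main result.

**Theorem 2.**

(i) *Almost surely, for every $\epsilon>0$ and all large $n$,*
$$\lceil Y_n+b_n-\epsilon\rceil\le H_n\le\lceil Y_n+b_n+\epsilon\rceil .$$

(ii) *The total variation distance between the laws of $(S_n,H_n)$ and $(\lceil Y_n-\sigma X\rceil,\lceil Y_n+b_n\rceil)$ tends to $0$.*

(iii) *There are $c,C>0$ such that for all $n\ge2$ and $x\ge0$,*
$$\mathbb P\{|S_n-a_n|>x\}+\mathbb P\{|H_n-a_n-b_n|>x\}\le Ce^{-cx}.$$

**Theorem 3.** *There is a continuous, nonconstant function $\psi$ of period $1$ such that*
$$b_n=\log_k\log n+\psi(\log_k\log n)+o(1).$$

In particular, the variances of $S_n$ and $H_n$ are bounded, and
$$\mathbb ES_n=\sigma\log n+\frac{3\sigma}{2\theta}\log\log n+O(1),\qquad \mathbb EH_n=\mathbb ES_n+\frac{\log\log n}{\log k}+O(1).$$
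Some rounded values of the coefficients follow.

| $k$ | $\sigma$ | $3\sigma/(2\theta)$ | $3\sigma/(2\theta)+1/\log k$ |
|---|---|---|---|
| 2 | 0.373 | 0.894 | 2.336 |
| 3 | 0.304 | 0.655 | 1.565 |
| 4 | 0.271 | 0.557 | 1.278 |
| 5 | 0.250 | 0.501 | 1.122 |
| 10 | 0.205 | 0.386 | 0.820 |

The proof treats the radius $d$ as time. The density of the ball of radius $d+1$ about the root is obtained from that of the ball of radius $d$ by a deterministic concave operator, up to a relative error that is summable in $d$. Concavity prevents these errors from growing.

Throughout, $c$ and $C$ are positive constants that depend only on $k$ and may change from line to line. We write $\Gamma_r$ for a sum of $r$ independent standard exponentials.

## 2. The profile and the path length $S_n$.

We prove Theorem 1, except for the absence of atoms, and then treat $S_n$.

The walk $\tilde V_u=\theta(|u|/\sigma-V_u)$ is nonlattice and satisfies
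$$\mathbb E\sum_{|u|=1}e^{-\tilde V_u}=1,\qquad \mathbb E\sum_{|u|=1}\tilde V_ue^{-\tilde V_u}=0 .$$
It has bounded branching and i.i.d. steps, and $\mathbb Ee^{\theta'E}<\infty$ for $\theta<\theta'<1$. The following three results therefore apply.

**(A)** (Addario-Berry and Reed, 2009.) $\mathbb P\{|M_d-m_d|>x\}\le Ce^{-cx}$ for $d\ge1$ and $x\ge0$.

**(B)** (Aïdékon, 2013, Theorem 1.1 and Proposition 1.3.) There is a random variable $Z\in(0,\infty)$ such that $\mathbb P\{M_d\le m_d+t\}\to\mathbb E\exp(-Ze^{-\theta t})$. One minus this limit is asymptotic to $Cte^{-\theta t}$ as $t\to\infty$.

**(C)** (Madaule, 2017, Theorem 1.1.) The point process $\{V_u-m_d:|u|=d\}$ converges in law, in the vague topology, to $\{x_i+y:y\in\mathcal D_i,\ i\ge1\}$. Given $Z$, the $x_i$ form a Poisson process of intensity $cZe^{-\theta x}dx$. The $\mathcal D_i$ are i.i.d. point processes on $(-\infty,0]$, independent of $Z$ and the $x_i$.

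By (A) and (B), $\mathbb EM_d-m_d$ converges, and $X$ exists and has mean $0$. Passing to the limit in $\mathbb P\{M_{d+1}\le t\}=\mathbb P\{M_d+E\le t\}^k$ gives
$$\mathbb P\{X\le t\}=\Phi(t+1/\sigma)^k,\qquad \Phi(t)=\mathbb E\,\Phi(t+1/\sigma-E)^k. \tag{1}$$

Let $f(x)=1-(1-x)^k$. For measurable $F:\mathbb R\to[0,1]$, define
$$TF(t)=\int_0^\infty f(F(t-s))e^{-s}\,ds .$$
Then $(TF)'=f(F)-TF$ almost everywhere, so $TF$ is $1$-Lipschitz. The operator $T$ is monotone and commutes with translations. Since $f$ is increasing and concave with $f(0)=0$, $T$ is subadditive, and
$$F\le aG,\quad a\ge1\qquad\Longrightarrow\qquad TF\le aTG. \tag{2}$$
By induction on $d$,
$$(1-T^dF(t))^k=\mathbb E\prod_{|u|=d}(1-F(t-V_u))^k. \tag{3}$$
For $\chi=\mathbf 1_{(-\infty,0)}$, the right side is $\mathbb P\{M_d\le t\}$. Also $T^r\chi(t)\ge\mathbb P\{\Gamma_r>t\}$, because $f(x)\ge x$.

Let $\mathcal C$ be the class of those $F$ that equal $1$ on $(-\infty,0)$ and are $O(t^re^{-t})$ as $t\to\infty$, for some $r$. This class is preserved by $T$.

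**Lemma 1.** *Let $F\in\mathcal C$.*

(a) *For $d\ge1$ and $x\ge0$, we have $T^dF(m_d+x)\le C_Fe^{-cx}$ and $1-T^dF(m_d-x)\le Ce^{-cx}$. Only $C_F$ depends on $F$.*

(b) *For every $A$, $\ \sup_{d\ge1}\sup_{t\ge-A}T^d(F\mathbf 1_{(R,\infty)})(m_d+t)\to0$ as $R\to\infty$.*

(c) *There is a real number $w(F)$ such that $T^dF(m_d+t)\to1-\Phi(t-w(F))$ uniformly in $t$.*

**Proof.** Choose $r$ with $F(t)=o(\mathbb P\{\Gamma_r>t\})$ as $t\to\infty$. Then $\chi\le F\le T^r\chi(\cdot-s)$ for some $s$, and (a) follows from (A). For every $s$, however large, $F\mathbf 1_{(R,\infty)}\le T^r\chi(\cdot+s)$ once $R$ is large enough. Thus (A) also gives (b).

For (c), we may replace $F$ by $TF$ and so assume that $F$ is continuous. Suppose first that $F$ vanishes on a right half-line. We may pass to the limit in (3) by (C), since points far to the left contribute the factor $1$, and points far to the right are unlikely by (A). The Poisson formula gives the limit $\mathbb E\exp(-c_FZe^{-\theta t})$, where
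$$c_F=c\int_{\mathbb R}e^{-\theta x}\Big(1-\mathbb E\prod_{y\in\mathcal D_1}(1-F(-x-y))^k\Big)dx .$$
By (a), $0<c_F<\infty$. By (B) and (1), the limit is a translate of $\Phi^k$.

In general, take continuous $F_R$ with $F\mathbf 1_{(-\infty,R]}\le F_R\le F\mathbf 1_{(-\infty,R+1]}$ for $R=1,2,\dots$. The shifts $w(F_R)$ increase and are bounded by (a), so they converge. Subadditivity gives
$$0\le T^dF-T^dF_R\le T^d(F\mathbf 1_{(R,\infty)}),$$
so (b) yields pointwise convergence in (c). It is uniform by (a) and the Lipschitz property. $\square$

We also need two standard martingale bounds; compare Freedman (1975).

**Lemma 2.** *Let $I_0,I_1,\dots$ be adapted indicators, and let $p_i$ be the conditional mean of $I_i$ given the past. Put $N(n)=\sum_{i<n}I_i$ and $Q(n)=\sum_{i<n}p_i$. For $0<\epsilon\le1$ and $b>0$,*
$$\mathbb P\{\exists n:|N(n)-Q(n)|>\epsilon Q(n)+b\}\le2e^{-\epsilon b},$$
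$$\mathbb P\{\exists n:N(n)\ge1,\ Q(n)\le b\}\le b .$$

**Proof.** Since $e^s-1-s\le s^2$ for $|s|\le1$, the processes $\exp(\pm\epsilon(N-Q)-\epsilon^2Q)$ are supermartingales. The maximal inequality gives the first bound. The second follows from
$$\mathbb E\sum_iI_i\mathbf 1_{\{Q(i+1)\le b\}}=\mathbb E\sum_ip_i\mathbf 1_{\{Q(i+1)\le b\}}\le b.\qquad\square$$

We call $Q$ the compensator of $N$. Now return to the dag, and let $\mathcal F_n$ be generated by the choices of nodes $1,\dots,n$. Put
$$N_d(n)=\#\{0\le i<n:S_i\le d\},\qquad F_d(t)=\frac{N_d(\lfloor e^t\rfloor)}{\lfloor e^t\rfloor}\quad(t\ge0),$$
and $F_d(t)=1$ for $t<0$. For $i\ge1$ we have $\mathbb P\{S_i\le d+1\mid\mathcal F_{i-1}\}=f(F_d(\log i))$. Moreover,
$$e^tTF_d(t)=\int_0^{e^t}f(F_d(\log y))\,dy .$$
Hence the compensator of $N_{d+1}(n)$ is exactly $nTF_d(\log n)$.

Following the first parent at least halves the expected label. So $\mathbb P\{S_i>d\}\le i2^{-d}$, and
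$$\mathbb P\{H_n>d\}\le n^22^{-d}. \tag{4}$$
Set $\epsilon_d=e^{-d/20}$ and $\eta_j=\sum_{d\ge j}\epsilon_d$.

**Lemma 3.** *Almost surely, every $F_d$ lies in $\mathcal C$. There is a random integer $D\ge1$ with $\mathbb P\{D>j\}\le Ce^{-cj}$ such that, for all $d\ge D$,*
$$H_{\lfloor e^{d/4}\rfloor}\le d\qquad\text{and}\qquad e^{-\epsilon_d}TF_d\le F_{d+1}\le e^{\epsilon_d}TF_d\ \text{ on }\mathbb R .$$

**Proof.** Replacing $\lfloor e^t\rfloor$ by $e^t$ increases each of $e^tF_{d+1}(t)$ and $e^tTF_d(t)$ by an amount in $[0,1]$. By Lemma 2, with probability at least $1-2e^{-\epsilon b}$,
$$|F_{d+1}(t)-TF_d(t)|\le\epsilon TF_d(t)+(b+1)e^{-t}\quad\text{for all }t. \tag{5}$$
Taking $\epsilon=1$ and letting $b\to\infty$ proves the first claim by induction on $d$.

Now take $\epsilon=e^{-d/10}$ and $b=de^{d/10}$. Outside an event of probability $Ce^{-cd}$, both (5) and $H_{\lfloor e^{d/4}\rfloor}\le d$ hold. Then $F_{d+1}(t)=TF_d(t)=1$ for $t\le d/4$, while $e^tTF_d(t)\ge e^{d/4}$ for $t>d/4$. The relative error is thus at most $\epsilon+(b+1)e^{-d/4}=o(\epsilon_d)$. A union bound over $d\ge j$ finishes the proof. $\square$

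By (2) and induction,
$$e^{-\eta_j}T^{d-j}F_j\le F_d\le e^{\eta_j}T^{d-j}F_j\qquad(d\ge j\ge D). \tag{6}$$
With $w_j=w(F_j)-j/\sigma$, Lemma 1(c) gives
$$\limsup_{d\to\infty}\ \sup_t|1-F_d(m_d+t)-\Phi(t-w_j)|\le e^{\eta_j}-1 .$$
So the functions $\Phi(\cdot-w_j)$ form a Cauchy sequence in the uniform norm. As $\Phi$ is strictly increasing, the $w_j$ converge to a finite limit, which we call $W$. Thus, almost surely,
$$\sup_t|1-F_d(m_d+t)-\Phi(t-W)|\to0. \tag{7}$$

**Lemma 4.** *For $d\ge1$ and $x\ge0$,*
$$1-F_d(m_d-x)\le Ce^{-cx}\quad\text{on the event }\{D\le\lfloor\sigma x/2\rfloor\}, \tag{8}$$
$$\mathbb EF_d(m_d+x)\le Ce^{-cx}. \tag{9}$$

**Proof.** The left side of (8) vanishes if $x>m_d$. Otherwise $j=\lfloor\sigma x/2\rfloor\le d/2$ and $m_d-x\le m_{d-j}-x/2$. By (6) and Lemma 1(a), the left side is then at most $\eta_j+Ce^{-cx/2}$.

The expected number of paths of length $l$ from nodes below $n$ to the root is at most $(k(1+\log n))^l/l!$. Hence, for $t\ge0$,
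$$\mathbb EF_j(t)\le2e^{-t}k^j\sum_{l\le j}\frac{(1+t)^l}{l!}\le6k^jT^{j+1}\chi(t).$$
The bound $\mathbb EF_j\le6k^jT^{j+1}\chi$ is trivial for $t<0$. Jensen's inequality and (2) now give $\mathbb ET^{d-j}F_j\le6k^jT^{d+1}\chi$. Take $j=\min(d,\lfloor c'x\rfloor)$ and use (6), which is trivial if $j=d$. We obtain
$$\mathbb EF_d(m_d+x)\le\mathbb P\{D>\lfloor c'x\rfloor\}+Ck^{c'x}e^{-cx}.$$
A small $c'>0$ gives (9). $\square$

We next check that $W$ is the limit in Theorem 1. Integrate (7), using (8) to dominate the left tail, and (6) with Lemma 1(a) to dominate the right tail. Since $\Phi$ has mean $1$,
$$\int_0^\infty F_d(t)\,dt-m_d\to W+1\quad\text{almost surely}. \tag{10}$$
The integral equals $\sum_{i:S_i\le d}\omega_i$, where
$$\omega_i=\sum_{n>i}\frac{\log(1+1/n)}n .$$
We have $\omega_i=1/i+O(i^{-2})$ for $i\ge1$, and $\sum_{i<m}\omega_i=\log m+1+o(1)$. Therefore $\omega_0+\sum_{i\ge1}(\omega_i-1/i)=1-\gamma$, and the stated formula for $W$ follows.

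The definitions of $a_n$ and $m_d$ give
$$m_d-\log n=(d-a_n)/\sigma+o(1)\quad\text{when }d-a_n=O(1). \tag{11}$$
Together with (7), this proves the profile limit in Theorem 1 for bounded $d-a_n$. Monotonicity in $d$ extends it to all $d$.

By (1), almost surely and uniformly in $d\ge1$,
$$\mathbb P\{S_n>d\mid\mathcal F_{n-1}\}=(1-F_{d-1}(\log n))^k=\mathbb P\{\lceil Y_n-\sigma X\rceil>d\mid W\}+o(1). \tag{12}$$

Finally, $m_{d+1}-m_d\to1/\sigma>1$, so (11) implies
$$m_d-\log n\ge d-a_n-C\quad(d\ge a_n),\qquad \log n-m_d\ge a_n-d-C\quad(1\le d\le a_n). \tag{13}$$
We also have $\mathbb P\{S_n\le d+1\}\le k\mathbb EF_d(\log n)$ and $\mathbb P\{S_n>d+1\}\le1-\mathbb EF_d(\log n)$. Lemma 4, (13) and the tail bound for $D$ now prove Theorem 2(iii) for $S_n$.

## 3. The maximal path length $H_n$.

We begin with the left tail of the wave. Put $L(x)=-\log\Phi(-x/\sigma)$. This function is positive and increasing, and $L(b_n)=\log n$. By (1),
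$$e^{-L(x+1)}=\mathbb Ee^{-kL(x+\sigma E)}. \tag{14}$$

**Lemma 5.** *The function $L$ is convex, and $L(x+\delta)\ge(1+\delta/2)L(x)$ for $\delta>0$. As $j\to\infty$, $k^{-j}L(x+j)$ increases to a finite limit $\Lambda(x)$. The function $\Lambda$ is continuous and strictly increasing, $\Lambda(x+1)=k\Lambda(x)$, and $L(x)/\Lambda(x)\to1$ as $x\to\infty$.*

**Proof.** Log-concavity is preserved by convolution (Prékopa, 1973), by powers and by limits. So the distribution functions of $M_d$, $X$ and $X+E$ are log-concave, and $L$ is convex. By (14), $L(x+1)\ge kL(x)$. Convexity then gives
$$L(x+\delta)-L(x)\ge\delta(L(x)-L(x-1))\ge\delta L(x)/2 .$$

For $0<\delta\le1$, (14) also gives $L(x+1)\le kL(x+\delta)+\log(2/\delta)$. With $x_j=x+j+2^{-j}$, it follows that $L(x_{j+1})\le kL(x_j)+(j+2)\log2$. Hence $\Lambda(x)$ is finite.

The function $\Lambda$ is positive, convex and nondecreasing, and satisfies $\Lambda(x+1)=k\Lambda(x)$. It is therefore continuous and strictly increasing. Dini's theorem on $[0,1]$ gives $L/\Lambda\to1$. $\square$

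The inverse of $\log_k\Lambda$ has the form $y\mapsto y+\psi(y)$, with $\psi$ continuous and of period $1$. Since $\Lambda(b_n)\sim\log n$, this proves the expansion in Theorem 3. In particular, $b_{n+1}-b_n\to0$.

The profile limit only sees positive fractions of the nodes. To reach the last node, we use a layered induction in the manner of Azar, Broder, Karlin and Upfal (1999). Let $K_d(n)=n-N_d(n)$, so that $K_d(n)=0$ exactly when $H_{n-1}\le d$. The compensator of $K_{d+1}(n)$ is
$$B_{d+1}(n)=\sum_{1\le i<n}(K_d(i)/i)^k .$$
Let $\mathcal E_n$ be the event that
$$|K_d(i)-B_d(i)|\le\tfrac12B_d(i)+\log^2n\quad\text{for all }d\ge1\text{ and }i\le n .$$
Only $d\le n$ matters, so Lemma 2 gives $\mathbb P\{\mathcal E_n^c\}\le2n\exp(-\frac12\log^2n)$, which is summable.

**Lemma 6.** *For $n$ larger than a constant, the following hold on $\mathcal E_n$, for all $j\ge1$ and $\delta,\rho\in(0,1)$.*

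(a) *If $d\ge\max(D,\frac\sigma2\log n)$ and $K_d(i)\le\delta i$ for all $i\le n$, then*
$$B_{d+j}(n)\le n(4\delta)^{k^j}+n^{-\sigma/10}.$$

(b) *If $K_d(\lfloor(1-\rho)n\rfloor)\ge\delta n$ and $n(\rho\delta/32)^{k^j}\ge\log^2n$, then $K_{d+j}(n)>0$.*

**Proof.** (a) Put $\delta_l=(4\delta)^{k^l}/4$. We show by induction that $K_{d+l}(i)\le\delta_li+2\log^2n$ for $i\le n$. By Lemma 3, $K_{d+l}(h)=0$ for $h\le n^{\sigma/8}$. The induction hypothesis therefore gives
$$B_{d+l+1}(i)\le2^{k-1}\Big(\delta_l^ki+\sum_{h>n^{\sigma/8}}\Big(\frac{2\log^2n}h\Big)^k\Big)\le\tfrac12\delta_{l+1}i+n^{-\sigma/10}.$$
On $\mathcal E_n$ this closes the induction, and it contains the claim.

(b) Put $n_l=\lfloor(1-\rho2^{-l})n\rfloor$, $y_0=\delta$ and $y_{l+1}=\rho2^{-l-4}y_l^k$. Then
$$k^{-j}\log\frac1{y_j}\le\log\frac1\delta+\sum_{l\ge0}k^{-l-1}\log\frac{2^{l+4}}\rho\le\log\frac{32}{\rho\delta}.$$
Hence $ny_l\ge\log^2n$ for $l\le j$. For $l<j$ this implies $\rho2^{-l-4}n\ge1$, and so $n_{l+1}-n_l\ge\rho2^{-l-2}n$. If $K_{d+l}(n_l)\ge ny_l$, then, as $K_{d+l}$ is nondecreasing,
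$$K_{d+l+1}(n_{l+1})\ge\tfrac12(n_{l+1}-n_l)y_l^k-\log^2n\ge2ny_{l+1}-\log^2n\ge ny_{l+1}.$$
By induction, $K_{d+j}(n)\ge ny_j>0$. $\square$

**Proof of Theorem 2(i).** Almost surely, $\mathcal E_n$ holds for all large $n$. By the second bound of Lemma 2 and Borel–Cantelli, it is also almost sure that for all large $r$ and all $n$,
$$B_r(n)\le r^{-2}\quad\Longrightarrow\quad K_r(n)=0. \tag{15}$$

Fix $\epsilon\in(0,1)$, and let $A$ be a large constant depending on $\epsilon$. Put $d=\lceil Y_n+A\rceil$ and $x=d-Y_n\in[A,A+1)$. By (7) and (11), uniformly in $1\le i\le n$,
$$K_d(i)/i=\exp\big(-L(x+\sigma\log(n/i))\big)+o(1). \tag{16}$$

For the upper bound, (16) lets us take $\delta=2e^{-L(x)}$ in Lemma 6(a). Let $r=d+j=\lceil Y_n+b_n+\epsilon\rceil$, so that $x+j\ge b_n+\epsilon$. If $A$ is large, Lemma 5 gives
$$k^j\log\frac1{4\delta}=k^j(L(x)-\log8)\ge\Big(1-\frac\epsilon4\Big)\Lambda(x+j)\ge\Big(1-\frac\epsilon4\Big)\Big(1+\frac\epsilon2\Big)\log n .$$
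The last coefficient exceeds $1$, so $B_r(n)$ is at most a negative power of $n$. Since $r=O(\log n)$, (15) gives $H_{n-1}\le r$ for large $n$.

For the lower bound, (16) lets us take $\rho=1-e^{-\epsilon/\sigma}$ and $\delta=\frac12(1-\rho)e^{-L(x+\epsilon)}$ in Lemma 6(b). Now let $d+j=\lfloor Y_n+b_n-2\epsilon\rfloor$, so that $x+j+\epsilon\le b_n-\epsilon$. If $A$ is large,
$$k^j\log\frac{32}{\rho\delta}\le\Big(1+\frac\epsilon4\Big)k^jL(x+\epsilon)\le\Big(1+\frac\epsilon4\Big)L(b_n-\epsilon)\le\frac{1+\epsilon/4}{1+\epsilon/2}\log n .$$
Thus $H_{n-1}>\lfloor Y_n+b_n-2\epsilon\rfloor$ for large $n$. The increments of $Y_n+b_n$ tend to zero and $\epsilon$ is arbitrary, so (i) follows. $\square$

**Proof of Theorem 2(iii) for $H_n$.** We may assume that $n$ and $x$ are large. We may also replace $H_n$ by $H_{n-1}$, and $b_n$ by $\log_k\log n$.

For the upper tail, (4) handles $x>10\log n$. Otherwise put $d=\lceil a_n+x\rceil$. Outside an event of probability $Ce^{-cx}$, we have $D\le\sigma x/4$, and then (8) and (13) give $K_d(i)\le i/8$ for all $i\le n$. With $j=\lceil\log_k\log n\rceil+2$, Lemma 6(a) gives $B_{d+j}(n)\le2n^{-\sigma/10}$ on $\mathcal E_n$. By Lemma 2,
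$$\mathbb P\{H_{n-1}>d+j\}\le Ce^{-cx}+\mathbb P\{\mathcal E_n^c\}+2n^{-\sigma/10}\le Ce^{-cx}.$$

For the lower tail, let $x\le a_n-1$ and $d=\lfloor a_n-x\rfloor$. By (9), (13) and Markov's inequality, $K_d(\lfloor n/2\rfloor)\ge n/5$ outside an event of probability $Ce^{-cx}$. On $\mathcal E_n$, Lemma 6(b) then gives $H_{n-1}>d+\log_k\log n-C$. The lower tail event is empty for $x>2(a_n-1)$, and halving $c$ covers the remaining range. $\square$

## 4. The random shift.

To remove the $\epsilon$ from Theorem 2(i) in probability, we need to know that $W$ has no atoms. We first show that a single edge has a lasting effect.

**Lemma 7.** *Fix $v\ge2$. Redirect the first edge of $v$ to the root, and mark the quantities of the new dag with primes. Then $W'>W$ almost surely on $\{S_v>1\}$.*

**Proof.** The law of the new dag is that of the old one conditioned on an event of probability $1/v$. So all almost sure statements above apply to it. Clearly $S_i'\le S_i$ for all $i$. Put
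$$\delta_d=F_d'-F_d\ge0,\qquad \Delta_d(n)=\#\{i<n:S_i'\le d<S_i\}.$$
By (10), $\int\delta_d\to W'-W$. We bound this integral from below by comparison with a deterministic probability density.

For $i\ge1$, the conditional probability of $\{S_i'\le d+1<S_i\}$ given $\mathcal F_{i-1}$ is at least
$$f(F_d'(\log i))-f(F_d(\log i)).$$
Indeed, equality holds for $i\ne v$, and the expression vanishes for $i=v$. Apply Lemma 2 with $\epsilon=1-e^{-\epsilon_d}$ and $b=d/\epsilon_d$. Almost surely, for all large $d$ and all $t$,
$$TF_d'(t)-TF_d(t)\le e^{\epsilon_d}\big(\delta_{d+1}(t)+2d\epsilon_d^{-1}e^{-t}\big). \tag{17}$$

On $\{S_v>1\}$ we have $\Delta_1(n)\ge1$ for $n>v$. If $\Delta_d(i)\ge1$ for large $i$, then the conditional probability above is eventually at least $1/i$, because $F_d'(\log i)\to0$ and $f'(0)=k$. By induction and the conditional Borel–Cantelli lemma,
$$\Delta_d(n)\to\infty\quad\text{as }n\to\infty,\quad\text{for every }d\ge2. \tag{18}$$

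Fix a realization with these properties, and $j\ge\max(2,D')$ such that (17) holds for $d\ge j$. Choose $r\ge j$ with $F_j'(t)\le\mathbb P\{\Gamma_r>t\}$ for large $t$. Define
$$G_j(t)=\mathbb P\{\Gamma_r>t\},\qquad G_{d+1}=\min(1,e^{\epsilon_d}TG_d).$$
By Lemma 3, for every sufficiently large $\tau$,
$$F_d'(\tau+t)\le G_d(t)\qquad(d\ge j,\ t\in\mathbb R). \tag{19}$$

Each $G_d$ is the tail function of a probability density $u_d$. Let $t_d=\sup\{t:G_d(t)=1\}$. We have
$$1-TG_{d-1}(d/4)\le\mathbb P\{\Gamma_d\le d/4\}\le e^{d/4}2^{-d}=o(\epsilon_d),$$
so $t_d\ge d/4$ for large $d$. Introduce the positive linear operators
$$J_du(t)=\int_0^\infty f'(G_d(t-s))\,u(t-s)e^{-s}\,ds .$$
Then $J_du_d=-\frac{d}{dt}TG_d=TG_d-f(G_d)$. Consequently,
$$u_{d+1}=e^{\epsilon_d}\mathbf 1_{(t_{d+1},\infty)}J_du_d. \tag{20}$$
The function $e^tJ_du_d(t)$ is nondecreasing, and $J_du_d$ has integral $1-e^{-\epsilon_d}\ge\epsilon_d/2$ over $[t_d,t_{d+1}]$. Hence
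$$e^{-t}\le2\epsilon_d^{-1}e^{-t_d}J_du_d(t)\qquad(t\ge t_{d+1}). \tag{21}$$

By (2), $T^{d-j}G_j\le G_d\le e^{\eta_j}T^{d-j}G_j$. So Lemma 1(a) gives an $A$ such that, for all $d>j$, $u_d$ has mass at least $1/2$ on $I_d=[m_d-A,m_d+A]$. By Lemma 1(b), we can choose $R$ so that
$$h_d:=T^{d-j}(G_j\mathbf 1_{(R,\infty)})\le\frac{e^{-3\eta_j}}{8A}\quad\text{on }I_d\text{ for all }d>j .$$
Neither $A$ nor $R$ depends on $\tau$. Finally, put
$$\beta=\Delta_j(\lfloor e^\tau\rfloor)e^{-\tau-R},\qquad g_d(t)=\delta_d(\tau+t)/\beta,\qquad \kappa_d=e^{-3(\eta_j-\eta_d)}.$$
By (18), $\beta e^\tau\to\infty$ as $\tau\to\infty$. Since $d\epsilon_d^{-3}e^{-t_d}$ is bounded, we can fix $\tau$ so large that (19) holds and
$$\frac{4de^{\epsilon_d}e^{-t_d}}{\epsilon_d^2\,\beta e^\tau}\le\kappa_d(1-e^{-\epsilon_d})\qquad(d\ge j). \tag{22}$$

We claim that
$$\kappa_du_d\le g_d+h_d\qquad(d\ge j). \tag{23}$$
For $d=j$, we have $u_j\le1\le g_j$ on $[0,R]$, and $u_j\le G_j=h_j$ on $(R,\infty)$.

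Suppose (23) holds for $d$. Since $h_d\le G_d$, concavity gives $J_dh_d\le Th_d=h_{d+1}$. Concavity and (19) also give
$$\beta J_dg_d(t)\le(TF_d'-TF_d)(\tau+t).$$
Apply $J_d$ to (23), and use (17), (21) and (22). On $(t_{d+1},\infty)$ we obtain
$$\kappa_dJ_du_d\le e^{\epsilon_d}g_{d+1}+h_{d+1}+\kappa_d(1-e^{-\epsilon_d})J_du_d .$$
By (20), this implies (23) for $d+1$.

Integrating (23) over $I_d$ gives $\int\delta_d\ge\beta e^{-3\eta_j}/4$ for all $d>j$. Hence $W'>W$. $\square$

**End of the proof of Theorem 1.** We use the antichain argument of Erdős (1945). Generate the parents of each $v\ge2$ by drawing $k$ uniform candidates from $\{1,\dots,v-1\}$, and replacing each by the root independently with probability $1/v$. Let $\zeta_v$ indicate that at least one is replaced. The distances, and hence $W$, are functions of the candidates and the $\zeta_v$.

Condition on all candidates and on $(\zeta_v)_{v>2^r}$. Every value of $(\zeta_2,\dots,\zeta_{2^r})$ has positive probability. So by Lemma 7, $W$ is almost surely a strictly increasing function of this vector.

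For $1\le l\le r$, the block $(\zeta_v:2^{l-1}<v\le2^l)$ vanishes with probability $\prod_v(1-1/v)^k=2^{-k}$. Write it as a Bernoulli$(1-2^{-k})$ variable $\xi_l$ times an independent nonzero vector, and condition on these vectors too. Each level set of $W$ is then an antichain in the variables $(\xi_1,\dots,\xi_r)\in\{0,1\}^r$.

An antichain $\mathcal A$ satisfies $\sum_{\xi\in\mathcal A}\binom r{|\xi|}^{-1}\le1$ (Lubell, 1966). Hence, for every $w$,
$$\mathbb P\{W=w\}\le\max_i\mathbb P\{\mathrm{Bin}(r,1-2^{-k})=i\},$$
which tends to $0$ as $r\to\infty$. $\square$

**Proof of Theorem 2(ii).** Since $W$ has no atoms,
$$\sup_y\mathbb P\{\operatorname{dist}(y-\sigma W,\mathbb Z)\le\epsilon\}\to0\quad\text{as }\epsilon\to0 .$$
Part (i) thus gives $\mathbb P\{H_{n-1}=H_n=\lceil Y_n+b_n\rceil\}\to1$.

The two conditional laws in (12) live on the integers, and the second is tight around $Y_n$. So their total variation distance tends to $0$ almost surely, and hence in mean. Condition on $\mathcal F_{n-1}$, which determines $H_{n-1}$, and replace the first law by the second. Uniformly in $U\subset\mathbb Z^2$, we get
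$$\mathbb P\{(S_n,H_{n-1})\in U\}=\mathbb P\{(\lceil Y_n-\sigma X\rceil,H_{n-1})\in U\}+o(1).$$
Now replace $H_{n-1}$ by $H_n$ on the left and by $\lceil Y_n+b_n\rceil$ on the right. $\square$

## 5. The periodic term.

It remains to show that $\psi$ is not constant. Put $q=e^{-L}$ and $\lambda=\theta/\sigma$, so that $ke^{-\lambda}=\sigma$. Differentiating (14) gives
$$\sigma q'(x)=q(x)-q(x-1)^k, \tag{24}$$
or equivalently
$$kL(x)=L(x+1)-\log(1+\sigma L'(x+1)). \tag{25}$$
By (B) and (1), there is a positive random variable $Z_1$ such that
$$q(x)=\mathbb E\exp(-Z_1e^{\lambda x}),\qquad 1-q(x)\sim C|x|e^{\lambda x}\quad(x\to-\infty). \tag{26}$$

Suppose that $\psi$ is constant. Then $\Lambda$ is a multiple of $k^x$. After translating $q$, which preserves the form of (24)–(26), we have $L(x)\sim k^x$. By convexity, $L'(x)\sim k^x\log k$. We show that $q$ must then have an imaginary period, and that this contradicts (26).

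**Step 1: a periodic solution.** Put $s=\sigma k\log k$ and
$$\alpha=\frac{\log k}{k-1},\qquad\beta=\frac{\alpha+\log s}{k-1},\qquad L_*(x)=k^x-\alpha x-\beta-g(k^{-x}).$$
Substitution shows that $L_*$ solves (25) if
$$g(z)=\frac1kg(z/k)+\frac1k\log\Big(1+\frac{1-\sigma\alpha}s\,z+(z/k)^2g'(z/k)\Big).$$
Consider the bounded analytic functions on $|z|<r$, with the supremum norm. By Cauchy's estimate, for small $r$ the right side maps the unit ball into itself with Lipschitz constant $1/k+O(r)$. So there is a solution $g$, real on the real axis.

Thus $q_*=e^{-L_*}$ is analytic and solves (24) in a right half-plane. It has period $iP$, where $P=2\pi(k-1)/\log k$.

**Step 2: $q=q_*$ on a right half-line.** The difference $\Delta=L-L_*$ is $o(k^x)$, and (25) gives $k\Delta(x)=\Delta(x+1)+o(1)$. Iterating shows that $\Delta(x)\to0$. So $\rho=q/q_*$ tends to $1$. By (24),
$$\rho(x-1)^k=\rho(x)-\frac{\sigma\rho'(x)}{1+\sigma L_*'(x)}. \tag{27}$$

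By (26), $q$ is analytic in the strip $|\Im z|<\pi/(2\lambda)$. For large $x$ and $|y|\le2k^{-x/2}$,
$$|q(x+iy)|\le q(x+\lambda^{-1}\log\cos\lambda y)\le Cq(x),\qquad |q_*(x+iy)|\ge e^{-2}q_*(x).$$
Hence $|\rho|\le C$ on the disc of radius $k^{-x/2}$ about each large real $x$.

We use the following interpolation bound. If $h$ is analytic with $|h|\le C$ on the unit disc, and $|h|\le\eta$ on $(-1,1)$ with $0<\eta\le1/2$, then $|h'(0)|=O(\eta\log(1/\eta))$. Indeed, the Taylor polynomial of $h$ of degree $\lceil\log_2(1/\eta)\rceil$ is $O(\eta)$ on $[-\frac12,\frac12]$, and Bernstein's inequality bounds its derivative at $0$.

Let $\omega(x)=\sup_{y\ge x}|\rho(y)-1|$, and suppose that $\omega$ never vanishes. Apply the interpolation bound to $\rho-1$ on the discs above, and insert the result in (27). Since $|\rho^k-1|\ge\frac32|\rho-1|$ near $\rho=1$, we get, for large $x$,
$$\tfrac32\omega(x-1)\le\omega(x)+Ck^{-x/2}\,\omega(x-\tfrac12)\log\frac1{\omega(x-\frac12)} .$$
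As $\omega$ is nonincreasing, the numbers $\ell_j=\log(1/\omega(j/2))$ satisfy
$$0\le\ell_{j+1}-\ell_j\le\log\ell_{j+1}-cj+C .$$
This forces $\log\ell_{j+1}\ge cj-C$. It also forces $\ell_j/\ell_{j+1}\to1$, and so $\log\ell_j=o(j)$. These conclusions are incompatible. Hence $q=q_*$ for large $x$.

**Step 3: continuation from the left.** Put $p(x)=e^{-\lambda x}(1-q(x))$ and $Q(y)=ky-f(y)$, a polynomial divisible by $y^2$. Equation (24) becomes
$$p'(x)=p(x)-p(x-1)+\mathcal Rp(x),\qquad \mathcal Rp(x)=\sigma^{-1}e^{-\lambda x}Q\big(e^{\lambda(x-1)}p(x-1)\big).$$
Here $\mathcal Rp$ is $O(x^2e^{\lambda x})$ at $-\infty$ and $O(e^{-\lambda x})$ at $+\infty$.

Let $U(t)=O(1+t)$ be the renewal function for uniform $[0,1]$ steps, counting the renewal at $0$. Put $\mathcal Kh(x)=\int_0^\infty U(t)h(x-t)\,dt$. The renewal equation gives
$$\mathcal Kh(x)-\int_{x-1}^x\mathcal Kh=\int_{-\infty}^xh .$$
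So $p_0=p-\mathcal K\mathcal Rp$ solves $p_0'(x)=p_0(x)-p_0(x-1)$ and has at most linear growth. The only real zero of $i\xi-1+e^{-i\xi}$ is $\xi=0$. Hence the Fourier transform of the tempered distribution $p_0$ is supported at $0$, and $p_0(x)=\alpha_1x+\beta_1$. By (26), $\alpha_1\ne0$.

Consider the map $h\mapsto\mathcal K\mathcal R(p_0+h)$ and the norm $\sup|h(z)|e^{-\lambda\Re z/2}$ on the half-strip
$$\{\Re z<-B,\ |\Im z|<2P\}.$$
The operator $\mathcal K$ is bounded in this norm. For $h,\tilde h$ in the unit ball,
$$|\mathcal R(p_0+h)(z)|\le C|z|^2e^{\lambda\Re z},$$
$$|\mathcal R(p_0+h)(z)-\mathcal R(p_0+\tilde h)(z)|\le C|z|e^{\lambda\Re z}\,|h(z-1)-\tilde h(z-1)|.$$
For large $B$, the map is therefore a contraction of the unit ball of analytic functions. The same holds for continuous functions on $(-\infty,-B)$, where the fixed point is $p-p_0$. By uniqueness, $p$ extends analytically to the half-strip, with $p(z)=p_0(z)+o(1)$ as $\Re z\to-\infty$.

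Read (24) as a linear differential equation with the known term $q(z-1)^k$. It extends $q$ to the right, one unit at a time, to the whole strip $|\Im z|<2P$. By Step 2 and the identity theorem, $q(x+iP)=q(x)$ for all real $x$. Letting $x\to-\infty$ gives
$$e^{i\lambda P}(\alpha_1x+i\alpha_1P+\beta_1)=\alpha_1x+\beta_1+o(1).$$
Since $\alpha_1\neq0$, the linear terms force $e^{i\lambda P}=1$. The constant terms then force $\alpha_1P=0$, a contradiction. This completes the proof of Theorem 3. $\square$

**Remark.** The rounding in Theorem 2(i) does not hide $\psi$. Suppose that $H_n=\lceil z_n+o(1)\rceil$ and $z_{n+1}-z_n\to0$. At the first $n$ with $H_n>d$, both $z_n$ and $Y_n+b_n$ equal $d+o(1)$. Along these times, $\log_k\log n$ tends to infinity with vanishing increments, so it is dense modulo $1$. Hence $z_n$ cannot have the form $\sigma\log n+\beta\log\log n+Y$, even with $Y$ random.

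## 6. Bibliographic remarks and further questions.

First order results for the other path lengths considered by Devroye and Janson were obtained by Devroye, Fawzi and Fraiman (2012) for greedy paths, and by Broutin and Fawzi (2012) for longest paths. For $k=1$, Addario-Berry and Ford (2013) showed that the expected height is $e\log n-\frac32\log\log n+O(1)$. Corre (2014) used (A) and (B) to study oscillations in the height of the Yule tree.

Devroye and Janson asked about the profile of the $k$-dag. Theorem 1 answers this for shortest paths, at the levels that hold a positive fraction of the nodes. Equation (24) appears in D'Souza, Krapivsky and Moore (2007), who proposed the tail $q(x)\approx\exp(-Ak^x)$. Lemma 5 and Section 5 show that $A$ must be replaced by a nonconstant periodic function. Doubly exponential lower tails for branching random walks were studied by Chen and He (2018), and periodic factors of a similar kind for branching processes by Biggins and Bingham (1991).

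We have not determined the amplitude of $\psi$, nor whether $W$ has a density.
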